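# A converse to Topkis's theorem: The preference lattice in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topkis's theorem says that a supermodular objective with increasing differences produces monotone choices. We prove a converse for any number of actions. Every monotone pattern of choices from boxes whose cross-effects are *damped* is produced by a smooth, strictly concave, supermodular objective with increasing differences. No symmetry of cross-effects is required. It follows that damped preferences have a complete lattice structure in every dimension, and with three or more actions the damping threshold is exact. We apply these results to characterise the testable implications of multi-dimensional comparative statics, to obtain a representative voter for issue-by-issue majority rule, and to show that every game with a dominant diagonal has a smooth concave best-response potential.

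## 1 Introduction

Monotone comparative statics is most useful when an agent makes several interdependent decisions. Two basic questions are unsettled in that case. The first concerns *lattice structure*: given a set of preferences, is there a least preference that chooses more than all of them? The second concerns *integrability*: given monotone behaviour, is there an objective with complementarities that generates it?

Curello and Sinander (2026) answer the first question for unrestricted preferences ordered by single-crossing dominance. Minimum upper bounds always exist iff the order on alternatives is crown- and diamond-free. A diamond-free lattice is a chain, so their comparative-statics results are confined to a single action (see their Remark 1).

This paper answers both questions for any number of actions, under a dominant-diagonal condition. The second answer delivers the first. It is easy to say how a minimum upper bound must behave; the difficulty is to show that some transitive preference behaves that way.

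### 1.1 Overview of the theory

The alternatives are $\mathcal X=[0,1]^n$, where $n\ge2$, ordered coordinatewise. Each coordinate is an *action*. A *menu* is a box $M=[a,b]\subseteq\mathcal X$, so each action is confined to an interval, possibly a single point. Write $\mathcal P$ for the set of complete and transitive preferences that have exactly one best alternative in every menu. For vectors $x,y$, let
$$\Delta_i(x,y):=\max_{j\ne i}\,(x_j-y_j)^+ .$$

**Definition 1.** For $\beta>0$, a map $p:\mathcal X\to\mathcal X$ is *$\beta$-damped* iff
$$p_i(x)-p_i(y)\le\beta\,\Delta_i(x,y)\qquad\text{for all }i,x,y.$$
A preference in $\mathcal P$ is *$\beta$-damped* iff there is such a map $p$, its *peak map*, such that as action $i$ varies with the others fixed at $x_{-i}$, the preference strictly rises up to $p_i(x)$ and strictly falls thereafter. Write $\Pi_\beta$ for the set of $\beta$-damped maps and $\mathcal P_\beta$ for the set of $\beta$-damped preferences.

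In words, raising the other actions by at most one unit each raises the ideal level of action $i$ by between $0$ and $\beta$ units.

We compare preferences by their choices. Write $\succeq'\mathrel D\;\succeq$ iff in every menu, the $\succeq'$-best alternative is at least as large as the $\succeq$-best. This is the comparison that underlies the interval dominance order of Quah and Strulovici (2009). Single-crossing dominance $\succeq'\mathrel S\;\succeq$ requires that for $x\ge y$, $x\succeq(\succ)\,y$ imply $x\succeq'(\succ')\,y$.

Our **integrability theorem** (§2.2) states that if $\beta<1$, then every $p\in\Pi_\beta$ is the peak map of a smooth, strictly concave, supermodular utility $u_p$ with a dominant diagonal. Furthermore, $u_{p'}-u_p$ is increasing whenever $p\le p'$.

Our **existence theorem** (§2.3) states that for $n\ge3$, every set of $\beta$-damped preferences has a minimum upper bound under $D$ iff $\beta<1$. In that case, each damped preference chooses exactly as one of the utilities $u_p$ does, and the preferences that these represent form a complete lattice under $S$ itself.

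Finally, §2.4 drops damping. A smooth utility still exists provided each menu contains just one alternative that is optimal action by action. Increasing differences, however, may be unattainable.

All of these results concern choice from boxes. We do not claim that $u_p$ reproduces every pairwise comparison of a given preference with peak map $p$.

### 1.2 Overview of the applications

**Application to monotone comparative statics (§3).** A single inequality on pairs of observations characterises the data generated by a damped model of Topkis's kind, for any number of actions and any partially ordered set of parameters. Among the models that fit the data there is a least and a greatest, and these give sharp bounds on all counterfactual choices at once. We also show that an electorate that votes issue by issue behaves like one concave maximiser.

**Application to games (§4).** If best responses are a contraction in the maximum norm, then the players respond exactly as a team with a smooth, strictly concave objective would. With strategic complementarities, the objective can be taken to be supermodular, with increasing differences in the parameters of the game.

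### 1.3 Related literature

The direct theory is due to Topkis (1978), Milgrom and Shannon (1994) and Quah and Strulovici (2009). The necessity results in that theory take an objective as given, whereas we must construct one. The lattice question comes from Curello and Sinander (2026). Dziewulski and Woźny (2026) study the variant in which alternatives are ordered by a complete pre-order.

On the converse side, Lazzati, Quah and Shirai (2018) characterise monotone choice of a one-dimensional action, without our single-peakedness restriction. Chambers and Echenique (2009) show that quasi-supermodularity and supermodularity are indistinguishable for increasing preferences on finite lattices. Danilov (2022) rationalises monotone, consistent choice functions on a finite lattice by supermodular functions, for menus that impose only an upper bound.

Best-response potentials were introduced by Voorneveld (2000). They and related potentials have been constructed using aggregative or symmetric structure (Dubey, Haimanko and Zapechelnyuk, 2006; Jensen, 2010; Bramoullé, Kranton and D'Amours, 2014); see also Kukushkin (2015). Ewerhart (2020) shows that *ordinal* potentials require a form of symmetry at interior equilibria. The closest work on games is Bayer, Kozics and Szőke (2023), who study linear best responses on directed networks. They show that a quadratic potential exists only for networks that can be rescaled into symmetric ones, and they obtain a potential under a spectral condition without symmetry. We allow non-linear responses, and obtain smoothness, concavity, supermodularity and increasing differences together.

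Dominant-diagonal conditions, and the uniqueness and stability that they imply, are classical (Gabay and Moulin, 1980; Milgrom and Roberts, 1990). Together with supermodularity, they are a strict form of $L^\natural$-concavity (Murota, 2003).

## 2 Theory

Standard notation is collected in appendix A. We write $\pi_M$ for the coordinatewise projection onto a box $M$. Each $p\in\Pi_\beta$ is extended to $\mathbb R^n$ as $p\circ\pi_{\mathcal X}$, which preserves the inequality in Definition 1.

### 2.1 Peaks and choices

A $\beta$-damped map is increasing and $\beta$-Lipschitz in the maximum norm, and $p_i$ does not depend on $x_i$. The set $\Pi_\beta$ is convex and closed under pointwise suprema and infima, where $\sup\varnothing=\mathbf 0$ and $\inf\varnothing=\mathbf 1$.

**Lemma 1.** Let $\beta<1$ and $p\in\Pi_\beta$, and let $M\subseteq\mathbb R^n$ be a box. Then $\pi_M\circ p$ has a unique fixed point $c(p,M)$. If $z\ge\pi_M(p(z))$, then $z\ge c(p,M)$, and likewise with '$\le$'. The point $c(p,M)$ is increasing in $p$ and in the endpoints of $M$.

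*Proof.* The map $\pi_M\circ p$ is an increasing contraction. If $z\ge\pi_M(p(z))$, then its iterates starting from $z$ decrease to the fixed point; the other case is symmetric. If $p'$ and the endpoints of $M'$ are larger, then $z=c(p',M')$ satisfies $z\ge\pi_M(p(z))$. ∎

A best alternative in $M$ is best action by action, so it is a fixed point of $\pi_M\circ p$. Hence for $\beta<1$, a preference with peak map $p\in\Pi_\beta$ chooses $c(p,M)$. For two such preferences,
$$\succeq'\mathrel D\;\succeq\quad\text{iff}\quad p'\ge p. \tag{1}$$
The 'if' part is Lemma 1. For 'only if', consider menus in which one action is unrestricted and the rest are fixed.

Let $\mathcal U_\beta$ be the set of smooth, strictly concave functions $u:\mathcal X\to\mathbb R$ that satisfy
$$\partial_{ij}u\ge0\quad(j\neq i)\qquad\text{and}\qquad\sum_{j\ne i}\partial_{ij}u\le-\beta\,\partial_{ii}u\quad\text{for all }i.$$
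These conditions are supermodularity and the dominant diagonal. The following is the direct theorem in our setting.

**Lemma 2.** Every $u\in\mathcal U_\beta$ represents a $\beta$-damped preference. If $u,u'\in\mathcal U_\beta$ and $u'-u$ is increasing, then their peak maps satisfy $p'\ge p$.

*Proof.* Strict concavity gives unique optima and single-peakedness. Suppose that $p_i(x)-p_i(y)>\beta t$, where $t=\Delta_i(x,y)$. Let $\hat x=(p_i(x),x_{-i})$ and $\hat y=(p_i(x)-\beta t,y_{-i})$. Then $\partial_iu(\hat x)\ge0$ since $p_i(x)>0$, and $\partial_iu(\hat y)<0$ since $\hat y_i>p_i(y)$. But the derivative of $\partial_iu$ in the direction $\hat x-\hat y$ is at most $t(\beta\,\partial_{ii}u+\sum_{j\ne i}\partial_{ij}u)\le0$, a contradiction. The second claim holds because $\partial_iu'\ge\partial_iu$. ∎

**Remark 1.** Units are free, provided the same ones are used for all the preferences being compared. Suppose that the slope of $p_i$ in $x_j$ lies in $[0,\Gamma_{ij}]$, where $\Gamma$ has spectral radius less than $\beta<1$. Then $w=(I-\Gamma/\beta)^{-1}\mathbf 1$ is positive and satisfies $\Gamma w\le\beta w$, so $p$ is $\beta$-damped when action $i$ is measured in multiples of $w_i$. This turns $\mathcal X$ into another box. That is harmless: shrink the box uniformly to fit in the unit cube, and extend $p$ by projection.

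### 2.2 Integrability

At first sight, a converse to Lemma 2 is blocked by the symmetry of second derivatives.

**Cycle example.** Let $n=3$, with indices modulo 3, and let
$$p_i(x)=\tfrac{1-\beta}{2}+\beta x_{i-1}.$$
Each action responds to its predecessor and ignores its successor. Suppose that a smooth $u$ has this peak map. Differentiating the first-order conditions at the centre of the cube yields $\partial_{i,i+1}u=0$ and $\partial_{i+1,i}u=-\beta\,\partial_{i+1,i+1}u$. So the whole Hessian vanishes there. In particular, no quadratic or strongly concave utility will do.

When $\beta<1$, this degeneracy is the only price to be paid.

**Integrability theorem.** Let $\beta\in(0,1)$. There is a map $p\mapsto u_p$ from $\Pi_\beta$ into $\mathcal U_\beta$ such that

1. $\partial_iu_p(x)$ has the same sign as $p_i(x)-x_i$, for all $i$ and $x$, and
2. $u_{p'}-u_p$ is increasing whenever $p\le p'$.

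Thus $u_p$ has peak map $p$, and its unique maximiser on a menu $M$ is $c(p,M)$. If $(p^\theta)_{\theta\in\Theta}$ increases with a parameter in any partially ordered set $\Theta$, then $(x,\theta)\mapsto u_{p^\theta}(x)$ has increasing differences.

The proof is in appendix B. It builds $u_p$ as a sum over scales $r\downarrow0$. At scale $r$, let the agent re-optimise within distance $r$ of $x$, and let $q^r(x)$ be her vector of peaks at the resulting point. We penalise action $j$ when $|x_j-q^r_j(x)|$ exceeds roughly $\beta r$. Since $q^r(x)$ is within $\beta r$ of $p(x)$, the penalty pushes $x_j$ in the right direction.

The penalties on other actions also depend on $x_j$, through $q^r$, and these indirect effects can have the wrong sign. But they arise only when the constraint on action $j$ binds, which requires $|x_j-q_j^r(x)|\ge r$. Since $r>\beta r$, action $j$ is then already being penalised at a slightly coarser scale. If coarser scales get much greater weight, then every wrong-signed term is outweighed. We arrange for this to hold simultaneously for first derivatives, cross-derivatives, the dominant diagonal and the dependence on $p$.

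### 2.3 Existence of minimum upper bounds

Upper bounds in this section are with respect to $D$. Maximum lower bounds are treated symmetrically, by reflecting $x\mapsto\mathbf 1-x$.

**Characterisation proposition.** Let $\beta<1$ and $P\subseteq\mathcal P_\beta$, and let $p^\star$ be the pointwise supremum of the peak maps of the members of $P$. A preference in $\mathcal P_\beta$ is a minimum upper bound of $P$ iff its peak map is $p^\star$. Such a preference exists, and it is dominated by every upper bound of $P$ in $\mathcal P$, damped or not.

*Proof.* Since $p^\star\in\Pi_\beta$, the integrability theorem provides a preference with this peak map. The 'iff' follows from (1).

Now let $\succeq'\;\in\mathcal P$ be an upper bound of $P$, and let $z$ be its choice from $M=[a,b]$. Then $z$ is also its choice from the sub-menu in which only action $i$ varies. So $z_i\ge\pi_{[a_i,b_i]}(p_i(z))$ for the peak map $p$ of each member of $P$. Hence $z\ge\pi_M(p^\star(z))$, and Lemma 1 gives $z\ge c(p^\star,M)$. ∎

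**Existence theorem.** For $n\ge3$ and $\beta>0$, the following are equivalent:

1. Every subset of $\mathcal P_\beta$ has a minimum upper bound in $\mathcal P_\beta$.
2. Every pair in $\mathcal P_\beta$ has a minimum upper bound in $\mathcal P_\beta$.
3. $\beta<1$.

*Proof.* We have just shown that 3 implies 1 (for any $n\ge2$), and 1 clearly implies 2. Suppose that $\beta\ge1$. We treat $n=3$; for larger $n$, subtract $\sum_{i>3}x_i$ from each utility below and hold these extra actions at zero.

Let $p_i(x)=x_{i-1}$, the cycle example with $\beta=1$. For $k\in\{1,2,3\}$ and $z\in\{0,1\}$, consider the concave supermodular utility
$$u^{k,z}(x)=-3|x_k-z|-2|x_{k+1}-x_k|-|x_{k+2}-x_{k+1}|.$$
Its peak map $p^{k,z}$ is $p$ with the $k$th coordinate replaced by the constant $z$. In any menu, the fixed point is unique, being determined in the order $k,k+1,k+2$. So these utilities represent members of $\mathcal P_1\subseteq\mathcal P_\beta$.

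Since $p^{l,0}\le p^{k,1}$, iterating $\pi_M\circ p^{k,1}$ upward from the choice of $u^{l,0}$ shows that $u^{k,1}$ dominates $u^{l,0}$ for all $k,l$. A minimum upper bound of $\{u^{1,0},u^{2,0}\}$ would therefore have a peak map lying between $p^{1,0}\vee p^{2,0}=p$ and $p^{1,1}\wedge p^{2,1}\wedge p^{3,1}=p$. Writing vertices of the cube as strings, it would satisfy
$$100\prec110\prec010\prec011\prec001\prec101\prec100,$$
contradicting transitivity. ∎

The same cycle shows that the integrability theorem fails at $\beta=1$.

We can now return to single-crossing dominance. Let $\succeq_p$ be the preference represented by $u_p$.

**Corollary 1.** Let $\beta<1$. Each $\beta$-damped preference makes the same choices as exactly one $\succeq_p$. Moreover, $\succeq_{p'}\mathrel S\;\succeq_p$ iff $p'\ge p$. Hence $\{\succeq_p:p\in\Pi_\beta\}$ is a complete distributive lattice under $S$, isomorphic to $\Pi_\beta$.

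*Proof.* The first claim follows from (1). If $p'\ge p$, then $u_{p'}-u_p$ is increasing, which implies single-crossing dominance. If instead $p_i'(x)<p_i(x)$ for some $i$ and $x$, then $\succeq_p$ strictly prefers $(p_i(x),x_{-i})$ to the smaller alternative $(p'_i(x),x_{-i})$, and $\succeq_{p'}$ does not. ∎

The bounds in Corollary 1 are taken within this family. That is unavoidable in general, by the existence theorem of Curello and Sinander (2026).

### 2.4 Integrability without damping

Damping serves two purposes. It makes action-by-action optimality sufficient for optimality, and it supplies a common scale on which actions can be compared. For the mere existence of a utility, the first is enough.

**Ordinal integrability theorem.** Let $p:\mathcal X\to\mathcal X$ be continuous and increasing, with $p_i$ independent of $x_i$. Suppose that $\pi_M\circ p$ has exactly one fixed point for every menu $M$. Then there is a smooth $u$ such that $\partial_iu(x)$ always has the same sign as $p_i(x)-x_i$. Consequently, that fixed point is the unique maximiser of $u$ on $M$.

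The proof is in appendix C. For increasing differences, the common scale matters.

**Example 1.** Let $n=4$, and consider
$$\begin{aligned}
p^1&=(x_2\wedge x_3,\;x_3,\;0,\;0),& p^3&=(1,\;x_3,\;x_4\wedge x_1,\;x_1),\\
p^2&=(0,\;0,\;x_4\wedge x_1,\;x_1),& p^4&=(x_2\wedge x_3,\;x_3,\;1,\;x_1).
\end{aligned}$$
Each map is triangular after re-ordering the actions, so satisfies the hypotheses of the last theorem. Also $p^1,p^2\le p^3,p^4$. Suppose that single-peaked utilities $u^1,\dots,u^4$ have these peak maps, with $u^k-u^l$ increasing for $k\in\{3,4\}$ and $l\in\{1,2\}$.

The peak maps give $u^1(1110)>u^1(0110)>u^1(0010)$ and $u^3(1000)>u^3(1100)>u^3(1110)$. Therefore
$$\begin{aligned}
u^1(1010)-u^1(0010)&>u^1(1010)-u^1(1110)\ge u^3(1010)-u^3(1110)\\
&>u^3(1010)-u^3(1000)\ge u^2(1010)-u^2(1000).
\end{aligned}$$
Exchanging actions $1\leftrightarrow3$ and $2\leftrightarrow4$ exchanges $p^1\leftrightarrow p^2$ and $p^3\leftrightarrow p^4$, and yields the reverse strict inequality. So no such utilities exist.

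## 3 Application to monotone comparative statics

Throughout this section, $\beta\in(0,1)$ is fixed.

### 3.1 Testable implications and robust predictions

Let $\Theta$ be a partially ordered set of parameters. A *Topkis model* is a family $(u^\theta)_{\theta\in\Theta}$ in $\mathcal U_\beta$ such that $u^{\theta'}-u^\theta$ is increasing whenever $\theta\le\theta'$.

A *data set* is a family $(\theta_t,M_t,x^t)_{t\in T}$, finite or infinite. It records that $x^t$ was chosen from the menu $M_t=[a^t,b^t]$ at parameter $\theta_t$. Let
$$L_i=\{t:x_i^t>a_i^t\}\qquad\text{and}\qquad U_i=\{t:x_i^t<b_i^t\}$$
be the observations in which action $i$ could have been lower, and those in which it could have been higher.

**Proposition 1 (testable implications).** The following are equivalent:

1. For every $i$, and all $s\in L_i$ and $t\in U_i$ with $\theta_s\le\theta_t$,
$$x_i^s-x_i^t\le\beta\,\Delta_i(x^s,x^t).$$
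2. There is an increasing family $(p^\theta)$ in $\Pi_\beta$ with $x^t=c(p^{\theta_t},M_t)$ for every $t$.
3. The data are generated by a $D$-increasing family of $\beta$-damped preferences.
4. The data are generated by a Topkis model.

Condition 1 says that if an action falls voluntarily while the parameter rises, then some other action must have fallen by at least $1/\beta$ times as much. Unlike Afriat's (1967) test, it involves only pairs of observations. The equivalence of 3 and 4 says that within the damped class, the ordinal theory of comparative statics explains no more than the cardinal one.

The proof uses the following envelopes, modelled on McShane's (1934) extension formula:
$$\begin{aligned}
\underline p_i^\theta(x)&=\sup\Big(\{0\}\cup\{x_i^s-\beta\Delta_i(x^s,x):s\in L_i,\ \theta_s\le\theta\}\Big),\\
\overline p_i^\theta(x)&=\inf\Big(\{1\}\cup\{x_i^t+\beta\Delta_i(x,x^t):t\in U_i,\ \theta_t\ge\theta\}\Big).
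\end{aligned}$$
They increase with $\theta$, and they belong to $\Pi_\beta$ because $\Delta_i(x,z)\le\Delta_i(x,y)+\Delta_i(y,z)$.

*Proof.* Condition 4 implies 3 by Lemma 2, 3 implies 2 by (1), and 2 implies 4 by the integrability theorem. Next, $x^t=c(p^{\theta_t},M_t)$ holds iff for every $i$,
$$p_i^{\theta_t}(x^t)\ge x_i^t\ \text{ if }t\in L_i\qquad\text{and}\qquad p_i^{\theta_t}(x^t)\le x_i^t\ \text{ if }t\in U_i. \tag{2}$$
Given 2, and $s,t$ as in 1, we thus have
$$x_i^s\le p_i^{\theta_s}(x^s)\le p_i^{\theta_t}(x^s)\le p_i^{\theta_t}(x^t)+\beta\Delta_i(x^s,x^t)\le x_i^t+\beta\Delta_i(x^s,x^t).$$
Conversely, $\underline p$ satisfies the first half of (2) by construction, and the second half if 1 holds. So 1 implies 2. ∎

**Corollary 2 (robust comparative statics).** Suppose that the data satisfy condition 1. In every Topkis model that generates them, the choice from any menu $M$ at any parameter $\theta$ lies between $c(\underline p^\theta,M)$ and $c(\overline p^\theta,M)$. One Topkis model generating the data attains all of the lower bounds, and another attains all of the upper bounds.

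*Proof.* An increasing family in $\Pi_\beta$ that satisfies (2) lies between $\underline p$ and $\overline p$, so Lemma 1 gives the bounds. Under condition 1, both $\underline p$ and $\overline p$ satisfy (2). Apply the integrability theorem to each. ∎

Corollary 2 is a multi-dimensional counterpart of Proposition 3 in Curello and Sinander (2026). The set of preferences considered possible is here derived from data, and no richness assumption is needed.

### 3.2 Collective choice

An odd number of voters have preferences in $\mathcal P_\beta$. An alternative $x\in M$ is an *issue-by-issue equilibrium* iff no majority strictly prefers some $y\in M$ that differs from $x$ in just one action (Kramer, 1972; Shepsle, 1979). The median voter on one issue may depend on how the other issues are settled, so there need be no single pivotal voter.

**Proposition 2 (representative voter).** Each profile of voters can be assigned a utility $u\in\mathcal U_\beta$ such that in every menu, the unique issue-by-issue equilibrium is the maximiser of $u$. If every voter's preference rises in the sense of $D$, then the new utility $u'$ is such that $u'-u$ is increasing.

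*Proof.* Let $m_i(x)$ be the median of the voters' peaks for action $i$ at $x$. A median is a maximum of minima, so $m\in\Pi_\beta$, and $m$ increases with the voters' peak maps. Preferences are single-peaked in each action. So by Black's (1948) median argument, $x$ is an issue-by-issue equilibrium in $M$ iff $x=\pi_M(m(x))$. Take $u=u_m$. ∎

The electorate's choices from boxes therefore obey the strong axiom of revealed preference. The utility $u$ describes its behaviour; we make no welfare claim for it.

## 4 Application to games

Consider $n$ players with actions in $[0,1]$ and single-valued best responses $b_i(x)$, where $b_i$ ignores $x_i$. The game is *$\beta$-contractive* iff
$$|b_i(x)-b_i(y)|\le\beta\max_{j\ne i}|x_j-y_j|\qquad\text{for all }i,x,y.$$
This holds if each player's payoff $f_i$ is smooth and satisfies $\partial_{ii}f_i<0$ and $\sum_{j\ne i}|\partial_{ij}f_i|\le\beta|\partial_{ii}f_i|$. A *best-response potential* is a function whose maximiser in coordinate $i$, given $x_{-i}$, is always $b_i(x)$.

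**Proposition 3.** Let $\beta\in(0,1)$. Every $\beta$-contractive game has a smooth, strictly concave best-response potential. If best responses increase with the others' actions and with a parameter, then the potentials can be chosen to form a Topkis model.

*Proof.* The second claim is the integrability theorem. For the first, we use the familiar device of embedding a system in a monotone one of twice the dimension. For $x,z,y\in\mathcal X$, let $R_i(x,z;y)=\max\{\Delta_i(x,y),\Delta_i(z,\mathbf 1-y)\}$, and define
$$\begin{aligned}
p_i(x,z)&=1\wedge\inf_{y\in\mathcal X}\big[b_i(y)+\beta R_i(x,z;y)\big],\\
p_{n+i}(x,z)&=1\wedge\inf_{y\in\mathcal X}\big[1-b_i(y)+\beta R_i(x,z;y)\big].
\end{aligned}$$
By the triangle inequality for $\Delta_i$, the map $p$ is $\beta$-damped on $[0,1]^{2n}$. Since $R_i(x,\mathbf 1-x;y)=\max_{j\ne i}|x_j-y_j|$, we have $p(x,\mathbf 1-x)=(b(x),\mathbf 1-b(x))$.

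Let $u(x)=u_p(x,\mathbf 1-x)$. This is smooth and strictly concave. Its derivative $\partial_iu$ is the sum of $\partial_iu_p$ and $-\partial_{n+i}u_p$, both of which have the sign of $b_i(x)-x_i$. ∎

The potential also reproduces best responses, and hence the equilibrium, when players are confined to sub-intervals on which their payoffs are single-peaked. So varying such constraints cannot distinguish a contractive game from a single concave maximiser, however asymmetric the players' influences on each other are.

## Appendices

### A Standard definitions and notation

'Increasing' means weakly increasing. The symbols $\vee$ and $\wedge$ denote coordinatewise maximum and minimum, $\|\cdot\|$ is the maximum (or supremum) norm, and $\mathbf 1=(1,\dots,1)$. The $i$th coordinate of $\pi_{[a,b]}(x)$ is the median of $a_i$, $x_i$ and $b_i$. 'Smooth' means infinitely differentiable on a neighbourhood of the domain. Signs take values in $\{-1,0,1\}$. A *minimum upper bound* of a set is an upper bound that is dominated by every upper bound.

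### B Proof of the integrability theorem

Fix $\beta\in(0,1)$ and $\gamma=(1-\beta)/9$. For each *level* $m=0,1,2,\dots$, let
$$r_m=2(1-\gamma)^m,\qquad s_m=(\beta+2\gamma)r_m,\qquad\eta_m=\gamma r_m/2 .$$
Constants below may depend on $n$, $\beta$ and $m$, but never on $x$ or $p$.

#### B.1 Local re-optimisation

For $r\ge0$, $x\in\mathbb R^n$ and $p\in\Pi_\beta$, define
$$q^r(x,p)=p\big(c(p,[x-r\mathbf 1,x+r\mathbf 1])\big)\in\mathcal X .$$

**Lemma 3.**

- (a) $q^r$ is increasing in $x$ and $p$, and $q^0(x,p)=p(x)$.
- (b) $\|q^r(x,p)-q^{r'}(x',p')\|\le\beta(\|x-x'\|+|r-r'|)+\|p-p'\|/(1-\beta)$.
- (c) If $|x_j-q_j^r(x,p)|<r$, then small changes in $x_j$ leave $q^r(x,p)$ unchanged.

*Proof.* Part (a) follows from Lemma 1. For (b), let $y,y'$ be the two fixed points, and let $q=p(y)$ and $q'=p'(y')$. Each $y_i$ is the median of $x_i-r$, $q_i$ and $x_i+r$, and similarly for $y'_i$. So
$$\|y-y'\|\le\max\{\|x-x'\|+|r-r'|,\ \|q-q'\|\}.$$
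Combining this with $\|q-q'\|\le\beta\|y-y'\|+\|p-p'\|$ gives (b). In (c), the constraint on action $j$ is slack, so the same point remains a fixed point. ∎

#### B.2 Anchors

We next smooth $q^{r_m}$, and perturb it so that all of its coordinates respond at comparable rates. Let $\kappa_m$ be a smooth probability density on $\mathbb R^n$ supported in $\{\|z\|\le\gamma r_m\}$, and let $\bar q^m(\cdot,p)=\kappa_m*q^{r_m}(\cdot,p)$. Define
$$H(p)=\sum_{m\ge0}2^{-m-1}\,\frac1{n\,3^n}\sum_{k=1}^n\int_{[-1,2]^n}q_k^{r_m}(z,p)\,dz\ \in[0,1].$$
By Lemma 3, $H$ is increasing and Lipschitz. The *anchor* $a^m$ and the *gap* $d^m$ are
$$a_k^m=(1-2\eta_m)\bar q_k^m+\frac{\eta_m}n\sum_{i=1}^n\bar q_i^m+\eta_mH,\qquad d^m(x,p)=x-a^m(x,p).$$
Then $a^m$ takes values in $\mathcal X$ and is smooth in $x$, and its derivatives of each order are bounded uniformly in $p$.

At a given $(x,p)$, call action $j$

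- *tight* at level $m$ iff $|x_j-q_j^{r_m}(x,p)|\ge(1-2\gamma)r_m$, and
- *exposed* at level $m$ iff $|d_j^m(x,p)|\ge s_m+\gamma r_m$.

**Lemma 4.** For $x\in\mathcal X$ and all indices $j,k,l$:

- (a) $0\le\partial_la_k^m\le(n/\eta_m)\,\partial_la_j^m$ and $\sum_l\partial_la_k^m\le(1-\eta_m)\beta$.
- (b) There is a constant $B_m\ge1$ such that for $p\le p'$, writing $h=H(p')-H(p)$,
$$\eta_mh\le a_k^m(x,p')-a_k^m(x,p)\le B_mh,\qquad|\partial_ja_k^m(x,p')-\partial_ja_k^m(x,p)|\le B_mh.$$
- (c) $|d_j^m-(x_j-p_j(x))|\le s_m$.
- (d) If $j$ is not tight at level $m$, then $\partial_ja^m=0$ in a neighbourhood of $(x,p)$.
- (e) No action is tight at level $0$. An action that is tight at level $m+1$ is exposed at level $m$.

*Proof.* (a) By Lemma 3, $\bar q^m$ is increasing and $\beta$-Lipschitz in $x$, which gives non-negativity and the bound on the sum. The remaining inequality holds because $\partial_la_k^m\le\sum_i\partial_l\bar q_i^m\le(n/\eta_m)\partial_la_j^m$.

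(b) The lower bound holds since $\bar q^m$ is increasing in $p$. The difference $q_k^{r_m}(\cdot,p')-q_k^{r_m}(\cdot,p)$ is non-negative, and its integral over $[-1,2]^n$ is at most $2^{m+1}n3^nh$. The upper bounds follow by convolving this difference with the bounded functions $\kappa_m$ and $\partial_j\kappa_m$.

(c) We have $\|a^m-\bar q^m\|\le2\eta_m=\gamma r_m$, and $\|\bar q^m-q^{r_m}\|\le\gamma r_m$ by Lemma 3(b). So
$$\|a^m-q^{r_m}\|\le2\gamma r_m. \tag{3}$$
Also $\|q^{r_m}-p(x)\|\le\beta r_m$ by Lemma 3(a)–(b).

(d) If $j$ is not tight at $(x,p)$ and $\|z-x\|\le\gamma r_m$, then
$$|z_j-q_j^{r_m}(z,p)|<(1-2\gamma+\gamma+\beta\gamma)r_m<r_m.$$
So $\partial_j\bar q^m(x,p)=0$ by Lemma 3(c). This argument applies to any $x\in\mathbb R^n$, and not being tight is an open condition on $(x,p)$.

(e) The first claim holds since $(1-2\gamma)r_0>1$. If $j$ is tight at level $m+1$, then Lemma 3(b) and (3) give
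$$|d_j^m|\ge\big[(1-2\gamma)(1-\gamma)-\beta\gamma-2\gamma\big]r_m\ge(1-6\gamma)r_m=s_m+\gamma r_m,$$
where the equality uses $1-\beta=9\gamma$. ∎

#### B.3 A single level

Fix $m$, and drop it from $a,d,\eta,s$ and $B$. Let $f:\mathbb R\to\mathbb R$ be the smooth function that vanishes on $(-\infty,0]$ and has $f''(e)=\exp(-1/e)$ for $e>0$. On $(-\infty,1]$, we have $0\le f\le f'\le f''\le1$, and all three functions are increasing.

Let $\psi(\xi)=\operatorname{sgn}(\xi)f(|\xi|-s)$. Both $\psi$ and $|\psi|$ are smooth. Put $\tau=\eta\beta/(2nB)$ and $\varepsilon=\tau/(2n)$, and define
$$G(d)=-\sum_j|\psi(d_j)|+\varepsilon\sum_{j<k}\psi(d_j)\psi(d_k),\qquad v^m(x,p)=G\big(d^m(x,p)\big).$$

Subscripts on $G$ denote partial derivatives. For $x\in\mathcal X$ we have $d\in[-1,1]^n$. Write $e_j=|d_j|-s$ and
$$\lambda_j=1-\varepsilon\operatorname{sgn}(d_j)\sum_{k\ne j}\psi(d_k)\ \ge\tfrac12 .$$
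Then
$$G_j=-\operatorname{sgn}(d_j)\lambda_jf'(e_j),\qquad w_j:=-G_{jj}=\lambda_jf''(e_j),\qquad G_{jk}=\varepsilon f'(e_j)f'(e_k)\quad(k\ne j).$$
In particular, $G_{jk}\geq 0$ for $k\neq j$, and
$$\sum_{k\ne j}G_{jk}\le n\varepsilon f''(e_j)\le\tau w_j. \tag{4}$$

To study dependence on $p$, fix $p^0\le p^1$ in $\Pi_\beta$ and $x\in\mathcal X$, and let $p^t=(1-t)p^0+tp^1$. By Lemma 4(b), the functions $H$, $a^m$ and $\partial_ja^m$ are Lipschitz in $t$. So for almost every $t$, they are all differentiable, for every $m$. Denoting $t$-derivatives by dots, at such $t$ we have
$$\eta\dot H\le\dot a_k\le B\dot H\qquad\text{and}\qquad|\partial_j\dot a_k|\le B\dot H. \tag{5}$$

**Lemma 5.** Suppose that $j$ is not tight at level $m$ at $(x,p)$, where $x\in\mathcal X$. Let $\sigma=\operatorname{sgn}(x_j-p_j(x))$. Then:

- (I) $-\sigma\,\partial_jv^m\ge\frac12f'(e_j)$, and $\partial_jv^m=0$ if $\sigma=0$.
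- (II) $\partial_{jl}v^m\ge\varepsilon f'(e_j)f'(e_l)$ for every $l\ne j$.
- (III) $-\beta\,\partial_{jj}v^m-\sum_{l\ne j}\partial_{jl}v^m\ge\frac14\eta\beta f''(e_j)$.
- (IV) If $p=p^t$ for a $t$ as above, then $\frac d{dt}\partial_jv^m\ge\frac14\eta f''(e_j)\dot H$.

*Proof.* By Lemma 4(d), $\partial_jv^m=G_j(d)$ in a neighbourhood of $(x,p)$.

(I) If $e_j\le0$, then $G_j=0=f'(e_j)$. If $e_j>0$, then $\operatorname{sgn}(d_j)=\sigma\ne0$ by Lemma 4(c).

(II) By Lemma 4(a) and (4),
$$\partial_{jl}v^m=G_{jl}+w_j\partial_la_j-\sum_{k\ne j}G_{jk}\partial_la_k\ \ge\ G_{jl}+\Big(1-\frac{\tau n}\eta\Big)w_j\partial_la_j\ \ge\ G_{jl}.$$

(III) Let $\omega_j=\beta$ and $\omega_l=1$ for $l\ne j$. By Lemma 4(a), $0\le\omega\cdot\nabla a_k\le(1-\eta)\beta$ for every $k$. The left-hand side of (III) equals
$$w_j(\beta-\omega\cdot\nabla a_j)-\sum_{k\ne j}G_{jk}(1-\omega\cdot\nabla a_k)\ \ge\ (\eta\beta-\tau)w_j\ \ge\ \tfrac12\eta\beta w_j .$$

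(IV) By (4) and (5), the derivative equals
$$w_j\dot a_j-\sum_{k\ne j}G_{jk}\dot a_k\ \ge\ (\eta-\tau B)w_j\dot H\ \ge\ \tfrac12\eta w_j\dot H .$$

Both (III) and (IV) now follow from $w_j\ge\frac12f''(e_j)$. ∎

#### B.4 Summing the levels

Fix a point $(x,p)$, an action $j$ and one of the inequalities (I)–(IV); for (II), fix $l\neq j$ as well. Let $A_m$ be the left-hand side of that inequality at level $m$, divided by $\dot H$ in case (IV). (If $\dot H=0$, then $\frac d{dt}\partial_jv^m=0$ for every $m$ by (5), and there is nothing to estimate.)

Call level $m$ *bad* iff $j$ is tight there, and *good* iff $j$ is exposed there. In case (II), require instead that both $j$ and $l$ be tight, or that both be exposed. There are constants $0<c_m\le C_m$, common to all these choices, such that:

- $|A_m|\le C_m$ always;
- $A_m\ge0$ if level $m$ is not bad;
- $A_m\ge c_m$ if level $m$ is good and not bad.

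The first property follows from the uniform bounds on derivatives of $a^m$, together with (5). The other two follow from Lemma 5, since an exposed action has $e_j\ge\gamma r_m$. In case (II), apply that lemma to whichever of $j,l$ is not tight.

Enlarge $C_m$ so that it also bounds all $x$-derivatives of $v^m$ of order at most $m$ on $[-1,2]^n$. Let $K_0=1$ and $K_{m+1}=K_mc_m/(4C_{m+1})$. Then
$$\sum_{k>m}K_kC_k\le\tfrac13K_mc_m\qquad\text{for every }m. \tag{6}$$
Define
$$u_p(x)=\sum_{m\ge0}K_m\,v^m(x,p).$$
By (6), the series converges uniformly together with its derivatives of every order, so $u_p$ is smooth.

**Claim.** $\sum_mK_mA_m\ge0$, strictly so if some level is good.

*Proof of the claim.* By Lemma 4(e), level $0$ is not bad, and a bad level is always preceded by a good one. If no level is good, then none is bad, so every term is non-negative. Otherwise, let $m$ be the first good level. Then none of the levels $0,\dots,m$ is bad, so by (6) the sum is at least $K_mc_m-\frac13K_mc_m>0$. □

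We now verify the conclusions of the theorem.

*Signs.* If $x_j\ne p_j(x)$, then $j$ is exposed at all large levels by Lemma 4(c). The claim for (I) shows that $\partial_ju_p(x)$ has the sign of $p_j(x)-x_j$. If $x_j=p_j(x)$, then $j$ is never exposed, hence never tight, so $\partial_ju_p(x)=0$ by (I).

*Supermodularity and the dominant diagonal.* These are the claim for (II) and (III). The $j$th dominant-diagonal inequality is strict wherever $x_j\ne p_j(x)$.

*Increasing differences.* For each $m$, the function $t\mapsto\partial_jv^m(x,p^t)$ is Lipschitz, with derivative bounded by $C_m\dot H$. By dominated convergence and the claim for (IV),
$$\partial_ju_{p^1}(x)-\partial_ju_{p^0}(x)=\int_0^1\sum_mK_m\,\frac d{dt}\partial_jv^m(x,p^t)\,dt\ \ge0 .$$
So $u_{p^1}-u_{p^0}$ is increasing.

*Strict concavity.* Let $Q$ be the Hessian of $u_p$ at $x$, and let $\rho_j=-\sum_lQ_{jl}$. By the above, $\rho_j\ge0$, strictly so if $x_j\ne p_j(x)$. For any vector $\xi$,
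$$\xi^\top Q\,\xi=-\sum_j\rho_j\xi_j^2-\sum_{j<l}Q_{jl}(\xi_j-\xi_l)^2\le0,$$
so $u_p$ is concave. Suppose that it is affine on the segment between $x\ne y$. Then this form vanishes for $\xi=x-y$ at both endpoints. Choose $j$ with $|\xi_j|=\|\xi\|$. We obtain $x_j=p_j(x)$ and $y_j=p_j(y)$, so $\|\xi\|\le\beta\|\xi\|$, which is impossible. ∎

### C Proof of the ordinal integrability theorem

The argument uses lower sets bounded by points $h$ at which peaks lie strictly below $h$. These are familiar from Lyapunov functions for monotone systems (Dirr, Ito, Rantzer and Rüffer, 2015).

Extend $p$ to $\mathbb R^n$ by projection. For a set $I$ of actions, call a smooth $v:\mathbb R^n\to\mathbb R$ *$I$-consistent* iff for all $k\in I$ and $x\in\mathcal X$, the derivative $\partial_kv(x)$ either vanishes or has the sign of $p_k(x)-x_k$. Call it *$I$-strict* iff that derivative always has exactly this sign. We show by induction on $|I|$ that $I$-strict functions exist. The case $I=\varnothing$ is trivial.

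Fix $I$, an action $i\in I$, and $z\in\mathcal X$ with $z_i\ne p_i(z)$. It suffices to find an $I$-consistent function whose $i$th derivative is non-zero at $z$. Indeed, by continuity, countably many such functions then serve for all these pairs $(i,z)$. Their sum, with sufficiently rapidly decreasing positive weights, is smooth and $I$-strict.

Let $F=\{x\in\mathcal X:x_k=z_k\text{ for }k\notin I\}$, and let $x^\star$ be the fixed point of $\pi_F\circ p$. Then $z\ne x^\star$. Reflecting the cube if necessary, assume that $z\not\le x^\star$. For $\varepsilon>0$, Brouwer's theorem provides $h\in[0,1+\varepsilon]^n$ with
$$h_k=z_k\vee(p_k(h)+\varepsilon)\quad(k\in I),\qquad h_k=z_k\quad(k\notin I).$$
If $h_k>z_k$ held for all $k\in I$ along a sequence $\varepsilon\downarrow0$, then a limit point of $h$ would be a fixed point of $\pi_F\circ p$ above $z$. That is impossible. So there is an $h\ge z$ with $p_k(h)<h_k$ for every $k\in I$, and with $h_j=z_j$ for some $j\in I$.

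Choose $\delta>0$ such that $p_k(h+\delta\mathbf 1)<h_k-\delta$ for every $k\in I$, and write $\zeta_l=(x_l-h_l)/\delta$. Let $g$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, with $g'<0$ in between. Put
$$W(x)=\prod_{l=1}^ng(\zeta_l),\qquad O_k=\{x:\zeta_k>-1\text{ and }\zeta_l<1\text{ for all }l\}.$$
Then $\partial_kW$ is negative on $O_k$ and zero elsewhere. For $k\in I$ and $x\in O_k$, we have $p_k(x)<h_k-\delta<x_k$. So $W$ is $I$-consistent. Since $z\in O_j$, we are done if $j=i$.

Otherwise, let $v$ be $(I\setminus\{j\})$-strict. Let $\varphi\ge0$ be smooth and supported in $[-\frac12,\frac12]$, with $\varphi(0)=1$, and put
$$\chi(x)=\varphi(\zeta_j)\prod_{l\ne j}g(4\zeta_l-1).$$
Then $\chi(z)=1$. Within $\mathcal X$, the support of $\chi$ is a compact subset of $O_j$, and for $k\neq j$ the support of $\partial_k\chi$ is a compact subset of $O_k$. So for small $\mu>0$, the following hold on $\mathcal X$:

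- $\partial_jW+\mu\,\partial_j(\chi v)$ is negative on $O_j$ and zero elsewhere;
- for $k\in I\setminus\{j\}$, $\partial_kW+\mu v\,\partial_k\chi$ is negative on $O_k$ and zero elsewhere.

The remaining term of $\partial_k(W+\mu\chi v)$ is $\mu\chi\,\partial_kv$. It either vanishes or has the sign of $p_k(x)-x_k$, and it is non-zero when $k=i$ and $x=z$. Hence $W+\mu\chi v$ is $I$-consistent with a non-zero $i$th derivative at $z$, completing the induction.

Finally, take $u$ to be $\{1,\dots,n\}$-strict. It attains a maximum on each menu $M$, and every maximiser is a fixed point of $\pi_M\circ p$. ∎

## References

Afriat, S. N. (1967). The construction of utility functions from expenditure data. *International Economic Review*, 8, 67–77.

Bayer, P., Kozics, G., & Szőke, N. G. (2023). Best-response dynamics in directed network games. *Journal of Economic Theory*, 213. arXiv:2101.03863.

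Black, D. (1948). On the rationale of group decision-making. *Journal of Political Economy*, 56, 23–34.

Bramoullé, Y., Kranton, R., & D'Amours, M. (2014). Strategic interaction and networks. *American Economic Review*, 104, 898–930.

Chambers, C. P., & Echenique, F. (2009). Supermodularity and preferences. *Journal of Economic Theory*, 144, 1004–1014.

Curello, G., & Sinander, L. (2026). Single-crossing dominance: A preference lattice. *Games and Economic Behavior*, 155, 70–88. arXiv:1902.07260.

Danilov, V. (2022). Complementary choice functions. arXiv:2209.06514.

Dirr, G., Ito, H., Rantzer, A., & Rüffer, B. S. (2015). Separable Lyapunov functions for monotone systems: Constructions and limitations. *Discrete and Continuous Dynamical Systems B*, 20, 2497–2526.

Dubey, P., Haimanko, O., & Zapechelnyuk, A. (2006). Strategic complements and substitutes, and potential games. *Games and Economic Behavior*, 54, 77–94.

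Dziewulski, P., & Woźny, Ł. (2026). Lattice structure of the preference space under consistency orderings. arXiv:2612.09278.

Ewerhart, C. (2020). Ordinal potentials in smooth games. *Economic Theory*, 70, 1069–1100.

Gabay, D., & Moulin, H. (1980). On the uniqueness and stability of Nash equilibria in noncooperative games. In *Applied Stochastic Control in Econometrics and Management Science*. North-Holland.

Jensen, M. K. (2010). Aggregative games and best-reply potentials. *Economic Theory*, 43, 45–66.

Kramer, G. H. (1972). Sophisticated voting over multidimensional choice spaces. *Journal of Mathematical Sociology*, 2, 165–180.

Kukushkin, N. S. (2015). Cournot tatonnement and potentials. *Journal of Mathematical Economics*, 59, 117–127.

Lazzati, N., Quah, J. K.-H., & Shirai, K. (2018). Nonparametric analysis of monotone choice. Working paper.

McShane, E. J. (1934). Extension of range of functions. *Bulletin of the American Mathematical Society*, 40, 837–842.

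Milgrom, P., & Roberts, J. (1990). Rationalizability, learning, and equilibrium in games with strategic complementarities. *Econometrica*, 58, 1255–1277.

Milgrom, P., & Shannon, C. (1994). Monotone comparative statics. *Econometrica*, 62, 157–180.

Murota, K. (2003). *Discrete Convex Analysis*. SIAM.

Quah, J. K.-H., & Strulovici, B. (2009). Comparative statics, informativeness, and the interval dominance order. *Econometrica*, 77, 1949–1992.

Shepsle, K. A. (1979). Institutional arrangements and equilibrium in multidimensional voting models. *American Journal of Political Science*, 23, 27–59.

Topkis, D. M. (1978). Minimizing a submodular function on a lattice. *Operations Research*, 26, 305–321.

Voorneveld, M. (2000). Best-response potential games. *Economics Letters*, 66, 289–295.
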